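\documentclass[a4paper,oneside,12pt]{book}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\proof}{\noindent\emph{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\title{Entropy of meromorphic maps\\ without integrability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle

\noindent\emph{Abstract.}\medskip

\noindent We prove a lower bound for entropy that holds for every dominant meromorphic map of a compact K\"ahler manifold and every positive closed current. It bounds the entropy of a limit measure in terms of the growth of the current and of the mass that escapes to the poles of a Green function. The main tool is a form of Yomdin's theorem obtained by gluing quasi-plurisubharmonic functions.

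As a consequence, the integrability hypothesis in the criterion of De Th\'elin and Vigny can be replaced by tightness. When the largest dynamical degree is $d_l=d_1^l$, whatever mass does not escape is a measure of maximal entropy. We also bound the entropy of Green measures on $\Pp^k$ without any energy condition, and we show that entropy is upper semicontinuous for all dominant polynomial maps of $\Cc^k$. An example shows that the bounds are optimal.

\bigskip
\noindent\textbf{MSC: 37F80, 32H50, 32U40, 37A35, 37B40}\\
\noindent\textbf{Keywords: meromorphic maps, entropy, Yomdin's theorem, positive closed currents, escape of mass.}

\tableofcontents
\mainmatter

\chapter{Introduction}

Let $f$ be a dominant meromorphic self-map of a connected compact K\"ahler manifold $(X,\omega)$ of dimension $k$, with indeterminacy set $I$. Its dynamical degrees are
$$d_l=\lim_{n\to\infty}\lambda_l(f^n)^{1/n},\qquad \lambda_l(f^n)=\int_X(f^n)^*\omega^l\wedge\omega^{k-l}.$$
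We put $d_*=\max_l d_l$. By results of Gromov \cite{Gr} and of Dinh and Sibony \cite{DS}, the topological entropy of $f$ is at most $\log d_*$. In this text, a \emph{measure of maximal entropy} is an invariant probability measure that does not charge $I$ and has entropy $\log d_*$. For holomorphic maps, one exists by the theorems of Yomdin \cite{Y1} and Newhouse \cite{Ne}. For meromorphic maps there may be none: Guedj observed that $(z,w)\mapsto(z^2,w+1)$ has zero entropy on $\Pp^2$. He conjectured that one exists when a single degree exceeds all the others \cite{Gu}.

The general tool for producing such measures is due to De Th\'elin and Vigny \cite{DTV}, who extended an argument of Bedford and Smillie \cite{BS}. They consider
$$\mu_n=\frac1n\sum_{i=0}^{n-1}f^i_*\left(\frac{(f^n)^*\omega^l\wedge\omega^{k-l}}{\lambda_l(f^n)}\right)$$
and prove that a cluster value $\mu$ has entropy at least $\log d_l$, provided that along the subsequence
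\begin{equation}\tag{H}
\int\log\dist(x,I)\,d\mu_n\longrightarrow\int\log\dist(x,I)\,d\mu>-\infty .
\end{equation}
They verify (H) for birational maps of $\Pp^k$ satisfying an energy condition in the style of Bedford and Diller \cite{BD}. Vigny later treated generic rational maps \cite{Vi}. On surfaces, Dujardin \cite{Du} and Diller, Dujardin and Guedj \cite{DDG} computed the entropy by means of laminar currents, again under energy conditions. The integrability of $\log\dist(x,I)$ is also assumed in De Th\'elin's semicontinuity theorem \cite{DT2} and in the uniqueness theorem of Luo and Zhou \cite{LZ}.

These results leave open what the indeterminacy set can actually do to the entropy. We show that entropy can be lost only through an escape of mass to the poles of a Green function, and we find the optimal bound for the loss.

\medskip
Here is the setting. Put $a(x)=\log^+(1/\dist(x,I))$, with $a=0$ if $I$ is empty. Let $\Omega_n$ be the set of points $x$ such that $f^t(x)\notin I$ for $0\le t<n$. Fix $\delta>1$ with $\delta\ge d_1$, and define on $\Omega_n$
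$$\gamma_n=\sum_{t=0}^{n-1}\delta^{-t}\,a\circ f^t,\qquad n\in\Nn\cup\{\infty\}.$$
For an algebraically stable map of $\Pp^k$ and $\delta=d_1$, the function $1+\gamma_\infty$ is comparable to $1+|G|$, where $G$ is the Green function.

Let $S$ be a positive closed current of bidimension $(l,l)$, $1\le l\le k$. Let $V_n$ be the mass of $S\wedge(f^n)^*\omega^l$ on $\Omega_n$. It is finite, and we assume that it is positive. Define the probability measures
$$\nu_n=\frac{1}{V_n}\,S\wedge(f^n)^*\omega^l\big|_{\Omega_n},\qquad
\widehat\mu_n=\frac1n\sum_{i=0}^{n-1}\big(f^i,\gamma_{n-i}\circ f^i\big)_*\nu_n .$$
The measure $\widehat\mu_n$ lives on the compact space $X\times[0,\infty]$, and we write $\mu_n$ for its projection to $X$. Take any subsequence along which
$$\widehat\mu_n\to\widehat\mu\qquad\text{and}\qquad \tfrac1n\log V_n\to v,$$
and let $\mu$ be the limit of $\mu_n$. We call
$$\mu^\flat(B)=\widehat\mu\big(B\times[0,\infty)\big)$$
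the \emph{tame part} of $\mu$, and $1-\|\mu^\flat\|$ the \emph{escaping mass}. For $S=\omega^{k-l}$, the $\mu_n$ are the measures of \cite{DTV} and $v=\log d_l$. For a finite invariant measure $m$, we write $h(m)$ for $\|m\|$ times the entropy of $m/\|m\|$, with $h(0)=0$.

\begin{Theorem}\label{main}
For every $f$ and $S$ as above, $\mu^\flat$ does not charge $I$, is invariant, and satisfies
$$h(\mu^\flat)\ \ge\ v-\big(1-\|\mu^\flat\|\big)\,l\log\delta .$$
\end{Theorem}

Nothing is assumed about the dynamical degrees, algebraic stability or integrability. The inequality has the shape of the escape of mass inequalities known for flows on noncompact spaces (see \cite{EKP,RV}). It gives the following criteria.

\begin{Theorem}\label{criteria}
\begin{enumerate}
\item Take $S=\omega^{k-l}$ with $d_l=d_*$. If no mass escapes for some $\delta$, then $\mu$ is a measure of maximal entropy.
\item Take $S=\omega^{k-l}$ and $\delta=d_1$, and assume that $d_l=d_*=d_1^l>1$. Then either $\mu^\flat=0$, or $\mu^\flat/\|\mu^\flat\|$ is a measure of maximal entropy.
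\item For any $S$, put
$$\Theta=\lim_{A\to\infty}\limsup_{n}\int\log^+(a/A)\,d\mu_n,$$
the upper limit being taken along the subsequence. If $\Theta<\infty$, then $\mu$ does not charge $I$, is invariant, and $h(\mu)\ge v-l\,\Theta$.
\end{enumerate}
\end{Theorem}

The second statement applies, with $l=1$, to every map such that $d_1\ge d_2$ and $d_1>1$. It also applies to the degree pattern of the birational maps in \cite[Chapter 3]{DTV}. In these cases a positive amount of mass, however small, yields a measure of maximal entropy. By the third statement, (H) can be replaced by the uniform integrability of $\log^+\log(1/\dist(x,I))$. In particular, a mere bound on the integrals in (H) is enough.

The same method applies directly to Green measures. Let $T=\omega+dd^cG$ be the Green current of an algebraically stable map of $\Pp^k$ \cite{Si}, and put $T_M=\omega+dd^c\max(G,-M)$. The \emph{non-pluripolar product} $\langle T^l\wedge S\rangle$ is the increasing limit of the measures $\mathbf 1_{\{G>-M\}}T_M^l\wedge S$.

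\begin{Theorem}\label{green}
Let $f$ be a dominant algebraically stable map of $\Pp^k$ of degree $d\ge2$, and let $S$ be any positive closed current of bidimension $(l,l)$. Every invariant probability measure that is absolutely continuous with respect to $\langle T^l\wedge S\rangle$ has entropy at least $l\log d$.
\end{Theorem}

For polynomial maps, tameness can only fail at infinity, so the function $\gamma_n$ disappears from the statements.

\begin{Theorem}\label{polynomial}
Let $f$ be a dominant polynomial map of $\Cc^k$.
\begin{enumerate}
\item Assume that $d_l=d_*$ and take $S=\omega^{k-l}$ on $\Pp^k$. Let $\mu'$ be the restriction to $\Cc^k$ of a cluster value of $(\mu_n)$. Then $\mu'$ is invariant and
$$h(\mu')\ge\log d_l-(1-\|\mu'\|)\,l\log d_1 .$$
In particular, if $d_1\ge d_2$ and $l=1$, then either $\mu_n$ tends to zero on every compact subset of $\Cc^k$, or $f$ has a measure of maximal entropy on $\Cc^k$.
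\item Entropy is upper semicontinuous on the set of all invariant probability measures on $\Cc^k$, endowed with the weak topology.
\end{enumerate}
\end{Theorem}

For an automorphism of $\Cc^3$, the alternative in the first statement applies to $f$ or to $f^{-1}$, since $d_2(f)=d_1(f^{-1})$. The second statement extends Newhouse's theorem to a noncompact setting, and it covers real polynomial maps.

Finally, the double logarithm and the constant $l$ in Theorem \ref{criteria} cannot be improved.

\begin{Theorem}\label{optimal}
Let $l\ge1$ and $0<\theta\le1$. There are a rational map of $(\Pp^1)^{l+1}$, a current $S$ and a subsequence such that
$$v=l\log2,\qquad \Theta=\theta\log2,\qquad h(\mu)=v-l\,\Theta .$$
Moreover $a\in L^1(\mu)$, and $\psi(a)$ is uniformly integrable for the $\mu_n$ whenever $\psi\ge0$ is nondecreasing and $\psi(s)=o(\log s)$.
\end{Theorem}

Let us say what is not proved. We do not show that $\mu^\flat\ne0$, which is false in Guedj's example, so we do not settle his conjecture. The alternative in Theorem \ref{criteria} is obtained only when $d_l=d_1^l$. Lyapunov exponents are not considered. In Theorem \ref{optimal}, $S$ is the current of integration on a fiber rather than $\omega^{k-l}$.

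\medskip
The proofs use neither Yomdin's parametrizations nor countable partitions. We dominate $(f^n)^*\omega$, on a dynamical ball, by a closed current on $X$ whose class is small, and we bound masses in cohomology. The current is built backwards along the orbit. Pulling back enlarges its class. At each time when $\gamma$ is bounded, we shrink the class again by gluing the potential to a multiple of $\log|z|$.

This gluing is the classical way of extending a bounded plurisubharmonic function to one of logarithmic growth. Here it plays the part of polynomial approximation in Yomdin's work on analytic maps \cite{Y2}. For endomorphisms of $\Pp^k$, potentials were used to bound the mass of dynamical balls by De Th\'elin \cite{DT1} and Dinh \cite{Di}. We pass from masses to entropy by Misiurewicz's argument, as in \cite{BS,DTV}.

Chapter \ref{ch-entropy} proves Theorems \ref{main} and \ref{criteria}. Chapter \ref{ch-applications} proves the other three, in sections that are independent of each other. The standard facts (A1)--(A6) that we use are stated in the appendix.

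\chapter{Entropy of meromorphic maps}\label{ch-entropy}

\section{Potentials of the pull-backs}

A function $u$ is \emph{$D\omega$-psh} if it is quasi-plurisubharmonic and $D\omega+dd^cu\ge0$. We write $\|S\|=\int S\wedge\omega^l$. For finite $n$, the set $\Omega_n$ is the complement of a proper analytic subset, and $f^n$ is holomorphic on it.

The mass of a positive closed $(1,1)$-current bounds the norm of its class. Hence there is a constant $C_X$ such that, for every $m\ge1$,
$$(f^m)^*\omega=\theta_m+dd^cg_m,\qquad \theta_m\le C_X\lambda_1(f^m)\,\omega .$$
Here $\theta_m$ is a smooth closed form, and $g_m\le0$ is quasi-plurisubharmonic and smooth on $\Omega_m$.

\begin{lemma}\label{lowerg}
For each $m$ there is a constant $C$ such that $g_m\ge-C\big(1+\sum_{t<m}a\circ f^t\big)$ on $\Omega_m$.
\end{lemma}

\proof We start with $m=1$. By \cite[Lemma 2.1]{DD}, we have $\|Df\|\le Ce^{pa}$ for some $p\ge1$. In a chart, add a smooth function to $g_1$ to get a plurisubharmonic function $w\le0$. Its Laplacian is at most $Ce^{2pa}$ outside $I$.

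Let $M(x,r)$ be the mean of $w$ on the sphere of center $x$ and radius $r$. It is a convex increasing function of $\log r$. For a fixed small $r_0$ and for $x$ in a compact part of the chart, $M(x,r_0)\ge-C$ and $M(x,2r_0)\le0$. So $M(x,r)\ge-C(1+\log(r_0/r))$ for $r\le r_0$. Take $r=c\,e^{-pa(x)}$ with $c$ small. The Laplacian of $w$ is then at most $Cr^{-2}$ on the ball of radius $r$, and therefore
$$w(x)\ge M(x,r)-C\ge-C(1+a(x)).$$
Finitely many charts give the case $m=1$.

In general, put $c=C_X\lambda_1(f)$ and $\tilde g=\sum_{t<m}c^{m-1-t}g_1\circ f^t$. By induction, $c^m\omega+dd^c\tilde g\ge(f^m)^*\omega$ on $\Omega_m$. By (A1), $\tilde g$ extends to a $c^m\omega$-psh function. The inequality then holds on $X$, because $(f^m)^*\omega$ does not charge analytic sets. So $\tilde g-g_m$ agrees almost everywhere with a quasi-plurisubharmonic function, and it is bounded from above. Both functions are continuous on $\Omega_m$, so $g_m\ge\tilde g-C$ there. \qed

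\begin{lemma}\label{vL}
Assume that $\delta>d_1$. There is a constant $C_1\ge1$ such that, for every $L\ge0$, there is a continuous function $v_L$ on $\Omega_L$ with
$$C_1\delta^L\omega+dd^cv_L\ge(f^L)^*\omega\qquad\text{and}\qquad -C_1\delta^L(1+\gamma_L)\le v_L\le0 .$$
\end{lemma}

\proof Choose $m$ such that $C_X\lambda_1(f^m)\le\delta^m$. Put $v_0=0$ and $c_0=1$. For $0<L<m$, put $v_L=g_L$ and $c_L=C_X\lambda_1(f^L)$. Then define
$$v_{L+m}=v_L\circ f^m+c_L\,g_m,\qquad c_{L+m}=\delta^mc_L .$$
By induction, $c_L\omega+dd^cv_L\ge(f^L)^*\omega$ on $\Omega_L$, and $c_L\le C\delta^L$. If $L=qm+r$ with $0\le r<m$, then
$$v_L=v_r\circ f^{qm}+c_r\sum_{j<q}\delta^{(q-1-j)m}g_m\circ f^{jm}.$$
Lemma \ref{lowerg} gives $v_L\ge-C\sum_{t<L}\delta^{L-t}(1+a\circ f^t)$, and the lemma follows since $\delta>1$. \qed

\section{Yomdin's theorem for currents}

In this section, $R$ denotes a positive closed $(1,1)$-current with locally bounded potentials on an open subset of $X$.

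\begin{definition}
We say that $R$ is \emph{$(D,\Lambda)$-controlled} on an open set $U$ if there is a $D\omega$-psh function $u$ on $X$ such that $-\Lambda\le u\le0$ on $X$ and $D\omega+dd^cu\ge R$ on $U$.
\end{definition}

The property is preserved when $D$ or $\Lambda$ increases. The next two lemmas show how it behaves under pull-back and under restriction to a small ball.

\begin{lemma}\label{pull}
Assume that $\delta>d_1$, and let $R$ be $(D,\Lambda)$-controlled on $U$. Put $D'=C_1\delta^LD$ and $U'=\{x\in\Omega_L:\ f^L(x)\in U\}$.
\begin{enumerate}
\item There is a $D'\omega$-psh function $u'$ on $X$, locally bounded on $\Omega_L$, such that $D'\omega+dd^cu'\ge(f^L)^*R$ on $U'$.
\item The current $(f^L)^*R$ is $(D',\Lambda+(1+K)D')$-controlled on $U'\cap\{\gamma_L<K\}$.
\end{enumerate}
\end{lemma}

\proof Let $u$ be the function that controls $R$, and put $u'=u\circ f^L+Dv_L$ on $\Omega_L$. Then
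$$D'\omega+dd^cu'\ge(f^L)^*(D\omega+dd^cu)\ge0$$
on $\Omega_L$. As $u'\le0$, it extends to $X$ by (A1). This gives the first point. On $\{\gamma_L<K\}$ we have $u'\ge-\Lambda-(1+K)D'$. The maximum of $u'$ and this constant gives the second point. \qed

\begin{lemma}\label{shrink}
There are constants $C_0\ge1$ and $\eps_0>0$, depending only on $(X,\omega)$, with the following property. Let $\eps<\eps_0$ and $\eta=2C_0/\log(1/\eps)$. If $R$ is $(D,\Lambda)$-controlled on $U\subset B(y,\eps)$, then it is $(\eta\Lambda',\Lambda')$-controlled on $U$, where
$$\Lambda'=(1+\eta)(\Lambda+C_0D).$$
\end{lemma}

\proof By compactness, we can choose $C_0$ and $\eps_0$ so that every $y\in X$ is the center of a chart $\{|z|<1\}$ with the following properties:
\begin{itemize}
\item $B(y,\eps)\subset\{|z|<C_0\eps\}$ for $\eps<\eps_0$;
\item $\omega=dd^c\rho$ in the chart, with $-C_0\le\rho\le0$;
\item the function $\psi=\chi(|z|)\log|z|$, extended by zero, is $C_0\omega$-psh on $X$.
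\end{itemize}
Here $0\le\chi\le1$ is a fixed smooth function, equal to $1$ on $[0,3/4]$ and to $0$ near $1$. We also require $2C_0\sqrt{\eps_0}\le1$.

Let $u$ be the function that controls $R$, and put $M=\Lambda+C_0D$. The function $w=u+D\rho$ is plurisubharmonic in the chart, and $-M\le w\le0$. Put $b=2M/\log(1/\eps)$ and
$$u'=\begin{cases}\max(w-b\log2,\ b\log|z|)&\text{on }\{|z|<3/4\},\\ b\,\psi&\text{outside }\{|z|\le1/2\}.\end{cases}$$
The two formulas agree for $1/2<|z|<3/4$, because $w\le0$. So $u'$ is $C_0b\,\omega$-psh on $X$, with $C_0b=\eta M$. It satisfies $-(1+\eta)M\le-M-b\log2\le u'\le0$.

For $|z|<C_0\eps$ we have $b\log(2|z|)\le b\log\sqrt\eps=-M\le w$. Hence $u'=w-b\log2$ there, and $dd^cu'=D\omega+dd^cu\ge R$ on $U$. \qed

Domination by a global current gives a bound on the mass.

\begin{lemma}\label{mass}
Let $u$ be $D\omega$-psh on $X$ and locally bounded on an open set $W$. If $D\omega+dd^cu\ge R$ on $W$, then $\int_WS\wedge R^l\le D^l\|S\|$.
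\end{lemma}

\proof Let $W'$ be open and relatively compact in $W$. For $j$ large, $u_j=\max(u,-j)$ equals $u$ on $W'$. By (A2),
$$\int_{W'}S\wedge R^l\le\int_XS\wedge(D\omega+dd^cu_j)^l=D^l\|S\| .$$
We conclude by letting $W'$ increase to $W$. \qed

We can now state the estimate on which everything else rests. The dynamical ball in it is constrained only at a set $\Gcal$ of good times. Nothing is required of the orbit at the other times.

\begin{proposition}\label{yomdin}
Let $\delta>1$ with $\delta\ge d_1$, and let $K,\kappa>0$. There are $\eps>0$ and $C\ge1$ with the following property. Let $n\ge0$ and $\Gcal\subset\{0,\dots,n-1\}$, let $y_i\in X$ for $i\in\Gcal$, and put
$$W=\big\{x\in\Omega_n:\ f^i(x)\in B(y_i,\eps)\ \text{ and }\ \gamma_{n-i}(f^i(x))<K\ \text{ for all }i\in\Gcal\big\}.$$
Let $R=\omega+dd^c\varphi$, where $\varphi$ is $\omega$-psh and $-M\le\varphi\le0$, and put
$$D=C(1+M)\,e^{\kappa n}\,\delta^{\,n-|\Gcal|}.$$
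Then there is a $D\omega$-psh function $u$ on $X$, locally bounded on $W$, such that $D\omega+dd^cu\ge(f^n)^*R$ on $W$. In particular,
$$\int_WS\wedge\big((f^n)^*R\big)^l\le D^l\|S\| .$$
\end{proposition}

\proof Replace $\delta$ by $\delta e^{\kappa/2}$ and $\kappa$ by $\kappa/2$. This decreases the functions $\gamma_j$ and does not increase $D$. So we may assume that $\delta>d_1$. Put $C_2=C_1(1+K+C_0)$. Choose $\eps<\eps_0$ so small that the number $\eta$ of Lemma \ref{shrink} satisfies
$$\eta\le1\qquad\text{and}\qquad(1+\eta)(1+C_2\eta\delta)\le e^\kappa .$$

Write $\Gcal=\{i_1<\dots<i_r\}$ and $i_{r+1}=n$. Define open sets by $U_{r+1}=X$ and
$$U_j=\big\{x\in\Omega_{n-i_j}\cap B(y_{i_j},\eps):\ \gamma_{n-i_j}(x)<K,\ \ f^{L_j}(x)\in U_{j+1}\big\},$$
where $L_j=i_{j+1}-i_j\ge1$. We prove by descending induction that $R_j=(f^{n-i_j})^*R$ is $(\eta\Lambda_j,\Lambda_j)$-controlled on $U_j$, where
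$$\Lambda_{r+1}=M+1/\eta,\qquad \Lambda_j=e^\kappa\delta^{L_j-1}\Lambda_{j+1}.$$

For $j=r+1$, the function $\varphi$ does the job. Assume the claim for $j+1$. On $U_j$ we have $\gamma_{L_j}\le\gamma_{n-i_j}<K$. By Lemma \ref{pull}, $R_j$ is $(D',\Lambda_{j+1}+(1+K)D')$-controlled on $U_j$, with $D'=C_1\delta^{L_j}\eta\Lambda_{j+1}$. By Lemma \ref{shrink}, it is then $(\eta\Lambda',\Lambda')$-controlled on $U_j$, with
$$\Lambda'=(1+\eta)\big(1+C_2\eta\delta^{L_j}\big)\Lambda_{j+1}\le(1+\eta)(1+C_2\eta\delta)\,\delta^{L_j-1}\Lambda_{j+1}\le\Lambda_j .$$
This proves the claim.

We obtain $\eta\Lambda_1\le(1+M)e^{\kappa r}\delta^{n-i_1-r}$. Since $f^{i_1}(W)\subset U_1$, the first point of Lemma \ref{pull}, with $L=i_1$, gives the function $u$, with $C=C_1$. The last assertion follows from Lemma \ref{mass}. \qed

Taking $\Gcal=\varnothing$ shows that $V_n$ is finite. When $f$ is holomorphic, we may take every time to be good. We then get Yomdin's bound on the volume of dynamical balls, for an arbitrary positive closed current.

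\section{Proof of Theorem \ref{main}}

\subsection{The tame part}\label{tame}

Let $Z=X\times[0,\infty]$, and let $\sigma$ be the shift on the compact space $Z^\Nn$. We write the points of $Z^\Nn$ as $(x_i,s_i)_{i\ge0}$. To $x\in\Omega_n$ we attach the sequence
$$(x_i,s_i)=\big(f^i(x),\gamma_{n-i}(f^i(x))\big),\qquad 0\le i\le n,$$
continued as a constant for $i\ge n$. Let $Q_n$ be the image of $\nu_n$ under this map, and put $P_n=\frac1n\sum_{i<n}\sigma^i_*Q_n$. After a further extraction, $P_n$ converges to a $\sigma$-invariant probability measure $P$. The law of $(x_0,s_0)$ under $P$ is $\widehat\mu$.

Let $\Gamma\subset X\times X$ be the graph of $f$. The function $a:X\to[0,\infty]$ is continuous, so the conditions
\begin{equation}\label{relation}
(x_i,x_{i+1})\in\Gamma,\qquad s_i=a(x_i)+s_{i+1}/\delta
\end{equation}
are closed. For $i=0$ they hold $P_n$-almost surely. Hence they hold $P$-almost surely for $i=0$, and then for all $i$ by invariance. Put $E=\{s_0<\infty\}$, and let $P_E$ be the restriction of $P$ to $E$.

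\begin{lemma}\label{iso}
The set $E$ is $\sigma$-invariant up to a null set. The measure $\mu^\flat$ does not charge $I$ and is invariant. The map $x_0$ is an isomorphism from $(Z^\Nn,P_E,\sigma)$ to $(X,\mu^\flat,f)$.
\end{lemma}

\proof By \eqref{relation}, almost every point of $E$ satisfies $s_i<\infty$, $x_i\notin I$ and $x_{i+1}=f(x_i)$ for all $i$. In particular $E\subset\sigma^{-1}E$ up to a null set, and these two sets have the same measure. So $P_E$ is invariant. Its image under $x_0$ is $\mu^\flat$, which is therefore invariant and does not charge $I$.

On $E$ we also have $s_0=\gamma_j(x_0)+\delta^{-j}s_j$ for every $j$. Under $P_E$, the $s_j$ are finite and identically distributed, so $\delta^{-j}s_j\to0$ in measure. Thus $s_0=\gamma_\infty(x_0)$ almost everywhere on $E$. It follows that $x_0$ determines the whole sequence. \qed

\subsection{Lower bound for the entropy}

Fix $\kappa>0$, and fix $K>0$ such that $\widehat\mu(X\times\{K\})=0$. Let $\eps$ and $C$ be given by Proposition \ref{yomdin}. Choose a finite partition of $X$ into sets $B$ of diameter less than $\eps$, with $\mu(\partial B)=0$. The sets $B\times[0,K)$, together with the \emph{bad atom} $X\times[K,\infty]$, form a partition of $Z$. We view it as a partition $\Pcal$ of $Z^\Nn$, through the coordinate of index $0$. Its atoms have $P$-null boundaries.

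Let $w$ be an atom of $\Pcal^n=\bigvee_{i<n}\sigma^{-i}\Pcal$. Let $\Gcal$ be the set of times $i<n$ at which $w$ is not in the bad atom, and put $b(w)=n-|\Gcal|$. The points of $\Omega_n$ whose sequence lies in $w$ belong to a set $W$ as in Proposition \ref{yomdin}. Taking $\varphi=0$, we get
$$Q_n(w)\le V_n^{-1}\,\|S\|\,\big(Ce^{\kappa n}\delta^{b(w)}\big)^l .$$
The mean of $b$ under $Q_n$ is $n\,\widehat\mu_n(X\times[K,\infty])$. Therefore
$$\frac1nH_{Q_n}(\Pcal^n)\ge\frac1n\log V_n-l\kappa-\widehat\mu_n\big(X\times[K,\infty]\big)\,l\log\delta-O(1/n).$$
By (A5), it follows that
$$h_P(\sigma,\Pcal)\ge v-l\kappa-\widehat\mu\big(X\times[K,\infty]\big)\,l\log\delta .$$

Almost every point outside $E$ stays in the bad atom forever. So the restriction of $P$ to the complement of $E$ has zero entropy with respect to $\Pcal$. Since entropy is affine, Lemma \ref{iso} gives $h_P(\sigma,\Pcal)\le h(\mu^\flat)$. We let $\kappa\to0$ and $K\to\infty$. Then $\widehat\mu(X\times[K,\infty])$ tends to $1-\|\mu^\flat\|$, and Theorem \ref{main} is proved. \qed

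\section{Proof of Theorem \ref{criteria}}

In the first case, $\mu=\mu^\flat$ and Theorem \ref{main} gives $h(\mu)\ge\log d_*$. In the second case, $l\log\delta=\log d_*$, so Theorem \ref{main} gives $h(\mu^\flat)\ge\|\mu^\flat\|\log d_*$. In both cases, the opposite inequality is (A6).

Assume now that $\Theta<\infty$. Fix $A_0$ such that $\limsup_n\int\log^+(a/A_0)\,d\mu_n$ is finite. By Markov's inequality,
\begin{equation}\label{tight}
\lim_{A\to\infty}\limsup_n\mu_n\{a>A\}=0 .
\end{equation}
The sets $\{a>A\}$ are open, so $\mu(I)=0$. By \eqref{relation}, we then have $x_1=f(x_0)$ $P$-almost surely, and $\mu$ is invariant. As $\mu-\mu^\flat$ is a positive invariant measure, $h(\mu)\ge h(\mu^\flat)$. It remains to prove that
\begin{equation}\label{escape}
(1-\|\mu^\flat\|)\log\delta\le\Theta .
\end{equation}

Let $1<\beta<\delta$ and $A>0$, and put $K=A\delta/(\delta-\beta)$. Take $x\in\Omega_n$ and write $a_j=a(f^j(x))$. If $\gamma_{n-i}(f^i(x))>K$, then $a_j>A\beta^{j-i}$ for some $j$ with $i\le j<n$. For a given $j$, the number of $i\le j$ satisfying this inequality is at most
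$$\mathbf 1_{\{a_j>A\}}+\frac{\log^+(a_j/A)}{\log\beta}.$$
Summing over $j$ and integrating against $\nu_n$, we obtain
$$\widehat\mu_n\big(X\times(K,\infty]\big)\le\mu_n\{a>A\}+\frac1{\log\beta}\int\log^+(a/A)\,d\mu_n .$$
The set $X\times(K,\infty]$ is open and contains $X\times\{\infty\}$. We let $n\to\infty$, then $A\to\infty$ using \eqref{tight}, and finally $\beta\to\delta$. This gives \eqref{escape}. \qed

Since $\log^+(a/A)\le a/A$, we have $\Theta=0$ as soon as $\int a\,d\mu_n$ is bounded. This is the case under (H).

\chapter{Green measures and polynomial maps}\label{ch-applications}

\section{Entropy of Green measures}

We prove Theorem \ref{green}. Here $\omega$ is the Fubini--Study form and $\delta=d$. Let $F$ be a homogeneous lift of $f$, normalized so that $\|F(\zeta)\|\le\|\zeta\|^d$. The function $G$ is the decreasing limit of
$$G_n=d^{-n}\log\|F^n(\zeta)\|-\log\|\zeta\| .$$
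It equals $-\infty$ outside $\Omega_\infty$. On $\Omega_n$ we have
$$G=G_n+d^{-n}G\circ f^n,\qquad \omega+dd^cG_n=d^{-n}(f^n)^*\omega .$$
The map $F$ is Lipschitz on the unit sphere and vanishes over $I$, so $a\le C-d\,G_1$. Since $G=\sum_{t\ge0}d^{-t}G_1\circ f^t$, the function $\gamma_\infty$ is finite wherever $G$ is. Put $m=\langle T^l\wedge S\rangle$.

\begin{lemma}\label{local}
On the set $\Omega_n\cap\{G\circ f^n>-M\}$, we have $m=d^{-ln}\,S\wedge\big((f^n)^*T_M\big)^l$.
\end{lemma}

\proof We work in a small ball, relatively compact in $\Omega_n$, where $\omega=dd^c\rho$. Put $p=\rho+G$ and $q=\rho+G_n-d^{-n}M$. These functions are plurisubharmonic, and $q$ is smooth. The set in the statement is $\{p>q\}$, and $\max(p,q)$ is a potential of $d^{-n}(f^n)^*T_M$.

For $N$ large we have $\rho-N<q$ on the ball. The potential $p_N=\max(p,\rho-N)$ of $T_N$ then satisfies
$$\{p_N>q\}=\{p>q\}\subset\{G>-N\}\qquad\text{and}\qquad\max(p_N,q)=\max(p,q).$$
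The lemma follows from (A3), applied to $p_N$ and $q$. \qed

Let $\mu$ be an invariant probability measure that is absolutely continuous with respect to $m$. Then $G$ and $\gamma_\infty$ are finite $\mu$-almost everywhere. Fix $K,\kappa>0$, and let $\eps$ and $C$ be given by Proposition \ref{yomdin}. Let $\Pcal$ consist of a finite partition of $\{\gamma_\infty<K\}$ into sets of diameter less than $\eps$, together with the complement of $\{\gamma_\infty<K\}$ as the bad atom. Put
$$E_n=\Omega_\infty\cap\{d\mu/dm\le K\}\cap\{G\circ f^n>-K\}.$$
By invariance, $\mu(E_n)\ge1-\tau_K$, where $\tau_K$ does not depend on $n$ and tends to $0$ as $K\to\infty$.

Let $w$ be an atom of $\Pcal^n=\bigvee_{i<n}f^{-i}\Pcal$, with $b(w)$ bad times. We have $\gamma_{n-i}\le\gamma_\infty$, so Lemma \ref{local} and Proposition \ref{yomdin}, with $R=T_K$, give
$$\mu(w\cap E_n)\le K\,d^{-ln}\,\|S\|\,\big(C(1+K)e^{\kappa n}d^{\,b(w)}\big)^l .$$
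The mean of $b$ is $n\,\mu\{\gamma_\infty\ge K\}$. Hence
\begin{align*}
H_\mu(\Pcal^n)+\log2&\ge\sum_w\mu(w\cap E_n)\log\frac1{\mu(w\cap E_n)}\\
&\ge nl\Big((1-\tau_K)\log d-\kappa-\mu\{\gamma_\infty\ge K\}\log d\Big)-O(1).
\end{align*}
We divide by $n$ and let $n\to\infty$. Letting $\kappa\to0$ and $K\to\infty$ gives $h(\mu)\ge l\log d$. \qed

\section{Polynomial maps}

We prove Theorem \ref{polynomial}. We extend $f$ to $\Pp^k$, and we use the Fubini--Study form and distance. The set $I$ lies in the hyperplane at infinity, so $\Cc^k\subset\Omega_\infty$. Put $\phi(x)=1+\log^+\|x\|$.

\begin{lemma}\label{bounded}
For every $\delta>d_1$ there is a constant $C$ such that $\gamma_\infty\le C\phi$ on $\Cc^k$.
\end{lemma}

\proof Choose $\beta$ with $d_1<\beta<\delta$, and $m$ such that $\deg f^m\le\beta^m$. Then $\phi\circ f^m\le\beta^m\phi+C$. As $\beta>1$, this gives $\phi\circ f^t\le C\beta^t\phi$ for all $t$. The distance from $x$ to the hyperplane at infinity is comparable to $1/(1+\|x\|)$, so $a\le C\phi$. It remains to sum a geometric series. \qed

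\subsection{The limit measures}

Fix $\delta>d_1$, and extract a subsequence along which $\widehat\mu_n$ converges. By Lemma \ref{bounded}, the open set $\{(x,s):x\in\Cc^k,\ s>C\phi(x)\}$ is null for every $\widehat\mu_n$, hence for $\widehat\mu$. So $\mu'$ is the restriction of $\mu^\flat$ to $\Cc^k$. It is invariant, because $\mu^\flat$ is invariant and $f(\Cc^k)\subset\Cc^k$.

We have $\log d_*=\log d_l\le l\log\delta$. By (A6),
$$h(\mu^\flat-\mu')\le(\|\mu^\flat\|-\|\mu'\|)\,l\log\delta .$$
Subtracting this from the inequality of Theorem \ref{main} gives
$$h(\mu')\ge\log d_l-(1-\|\mu'\|)\,l\log\delta .$$
The measure $\mu'$ does not depend on $\delta$, so we may let $\delta\to d_1$.

If $d_1\ge d_2$, then $d_1=d_*$ by log-concavity. For $l=1$, the inequality becomes $h(\mu')\ge\|\mu'\|\log d_*$. If $\mu_n$ does not tend to zero on some compact subset of $\Cc^k$, then some $\mu'$ is nonzero, and $\mu'/\|\mu'\|$ has maximal entropy. This proves the first statement. \qed

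\subsection{Semicontinuity}

Let $m_j\to m$ be invariant probability measures on $\Cc^k$. Fix $\delta>d_1$, $\kappa>0$, and a Euclidean ball $B$ with $m(\partial B)=0$. By Lemma \ref{bounded}, there is $K$ such that $\gamma_\infty<K$ on a larger ball $B'$.

Let $\eps$ and $C$ be given by Proposition \ref{yomdin}. Decrease $\eps$ so that the $\eps$-neighborhood of $B$ lies in $B'$. Let $\Pcal$ consist of a finite partition of $B$ into sets of diameter less than $\eps/2$ with $m$-null boundaries, together with the bad atom $\Cc^k\setminus B$.

\begin{lemma}\label{tail}
Every invariant probability measure $m'$ on $\Cc^k$ satisfies
$$h(m')\le h_{m'}(f,\Pcal)+k\kappa+m'(\Cc^k\setminus B)\,k\log\delta .$$
\end{lemma}

\proof Let $w$ be an atom of $\Pcal^n$, with set of good times $\Gcal$ and with $b(w)=n-|\Gcal|$. For $i\in\Gcal$, choose $y_i$ in the atom of $\Pcal$ that contains $f^i(w)$. Let $W$ be the corresponding set of Proposition \ref{yomdin}.

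For each $t<n$, apply that proposition with $t$ in place of $n$ and $\Gcal\cap[0,t)$ in place of $\Gcal$. The resulting set contains $W$, and the resulting constant is at most $D=Ce^{\kappa n}\delta^{b(w)}$. We add up the $n$ functions obtained and apply Lemma \ref{mass}. This gives
\begin{equation}\label{graph}
\int_W\Big(\sum_{t<n}(f^t)^*\omega\Big)^k\le(nD)^k .
\end{equation}

Put $\dist_n(x,x')=\max_{t<n}\dist(f^t(x),f^t(x'))$ and let $r<\eps/2$. For $x\in w$, the $\dist_n$-ball of center $x$ and radius $r$ in $\Cc^k$ is contained in $W$. By (A4), it contributes at least $c\,r^{2k}$ to the integral in \eqref{graph}. So a maximal $2r$-separated subset $E_w$ of $w$ has at most $c^{-1}r^{-2k}(nD)^k$ points. Choose measurably, for each $x\in w$, a point $y(x)\in E_w$ with $\dist_n(x,y(x))<2r$. The function $y$ takes finitely many values, and
$$H_{m'}(y)\le H_{m'}(\Pcal^n)+nk\kappa+n\,m'(\Cc^k\setminus B)\,k\log\delta+O(\log n).$$

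Let $\Qcal$ be a finite partition of $\Pp^k$ with $m'$-null boundaries. Let $p_r$ be the measure of the $2r$-neighborhood of these boundaries, so that $p_r\to0$ as $r\to0$. The points $f^t(x)$ and $f^t(y(x))$ lie in the same atom of $\Qcal$, except on a set of measure at most $p_r$. By Fano's inequality, $H_{m'}(f^{-t}\Qcal\,|\,y)\le\tau_r$, where $\tau_r\to0$ as $r\to0$, uniformly in $t$ and $n$. Hence $H_{m'}(\Qcal^n)\le H_{m'}(y)+n\tau_r$.

We divide by $n$, let $n\to\infty$ and then $r\to0$. This bounds $h_{m'}(f,\Qcal)$ by the right-hand side of the lemma. Partitions $\Qcal$ of arbitrarily small diameter compute $h(m')$. \qed

The map $f$ is continuous on $\Cc^k$ and $m$ is invariant, so the atoms of $\Pcal^q$ have $m$-null boundaries for every $q$. Therefore $\limsup_jh_{m_j}(f,\Pcal)\le h_m(f,\Pcal)\le h(m)$. Lemma \ref{tail} gives
$$\limsup_jh(m_j)\le h(m)+k\kappa+m(\Cc^k\setminus B)\,k\log\delta .$$
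We let $\kappa\to0$ and let $B$ increase to $\Cc^k$. This proves the second statement. \qed

\section{Optimality}

We prove Theorem \ref{optimal}. The example uses an irrational rotation that brings an orbit extremely close to $I$, a device that goes back to Favre \cite{Fa}. Let $\tau=e^{2\pi i\sqrt2}$, so that $|\tau^q-1|\ge c/q$ for all $q\ge1$. On $X=(\Pp^1)^{l+1}$, with $\omega$ the sum of the Fubini--Study forms, consider
$$f(b,z_1,\dots,z_l)=\big(\tau b,\ (b-1)z_1^2,\ \dots,\ (b-1)z_l^2\big).$$
We have $d_1=2$, and the topological degree is $2^l$. By (A6), $d_*=2^l$. Every point of $I$ has $b=1$ or $b=\infty$.

\medskip\noindent\textbf{Choice of the current.}
For $b_0$ on the unit circle, put $b_t=\tau^tb_0$ and $\alpha_t=-\log|b_t-1|\ge-\log2$. For each $n$, the condition
\begin{equation}\label{deep}
2^{\theta n}\le\alpha_{n-1}\le2^{\theta n}+1
\end{equation}
holds for all $b_0$ in a closed arc $J_n$ with nonempty interior, lying within $e^{-2^{\theta n}}$ of $\tau^{1-n}$. The points $\tau^{1-n}$, $n\ge N$, are dense in the circle for every $N$. So we can find $n_j\to\infty$ such that the arcs $J_{n_j}$ are nested. We take $b_0$ in their intersection. From now on, $n$ is a large element of the sequence $(n_j)$.

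The points $b_t$, $t<n$, are $c/n$-separated, and $b_{n-1}$ is within $c/(2n)$ of $1$. So, for every $r>0$, at most $Crn$ indices $t<n-1$ satisfy $|b_t-1|<r$. In particular no $b_t$ equals $1$, and
\begin{equation}\label{square}
\frac1n\sum_{t<n-1}(\alpha_t^+)^2\le C .
\end{equation}

Let $S$ be the current of integration on $\{b=b_0\}$. On this fiber, $f^n$ acts on each coordinate $z_j$ by a monomial of degree $2^n$. Hence $V_n=l!\,2^{ln}$ and $v=l\log2$. Under $\nu_n$, each $z$-coordinate of $f^n(x)$ is distributed according to the Fubini--Study measure. We extract a subsequence along which $\widehat\mu_n$ converges.

\medskip\noindent\textbf{Integrability.}
On the fiber we have $a\circ f^t\le\alpha_t^++C$. Let $\psi\ge0$ be nondecreasing, with $\psi(s)=O(\log s)$. By \eqref{deep} and \eqref{square},
$$\int_{\{a>A\}}\psi(a)\,d\mu_n\le\frac{C_\psi}A+\frac1n\,\psi(2^{\theta n}+C).$$
Taking $\psi=\log^+$ gives $\Theta\le\theta\log2$. When $\psi=o(\log)$, we get the uniform integrability. The projection of $\mu$ to the first factor is the Haar measure of the circle, so $a\in L^1(\mu)$. By Theorem \ref{criteria}, $\mu$ is invariant and
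\begin{equation}\label{lower}
h(\mu)\ge l\log2-l\,\Theta\ge(1-\theta)\,l\log2 .
\end{equation}

\medskip\noindent\textbf{Loss of entropy.}
Let $\xi_t$ be one of the $z$-coordinates of $f^t(x)$. Then $\log|\xi_t|=\frac12(\log|\xi_{t+1}|+\alpha_t)$, and so
$$\log|\xi_t|\ge2^{t-n}\big(\log|\xi_n|+2^{\theta n}\big)-\log2\qquad\text{for }t<n .$$
Outside a set of $\nu_n$-measure at most $e^{-2n}$, we have $\log|\xi_n|\ge-n$. There, $\log|\xi_t|\ge2^{\sqrt n-1}-1$ for all $t$ with $(1-\theta)n+\sqrt n\le t<n$.

It follows that $\mu$ gives mass at least $\theta$ to the curve $\{z_1=\dots=z_l=\infty\}$. On this curve $f$ is a rotation, and its entropy is zero. Applying (A6) to the rest of $\mu$, we get $h(\mu)\le(1-\theta)\,l\log2$. So both inequalities in \eqref{lower} are equalities, which proves the theorem. \qed

\appendix
\chapter{Standard facts}

\noindent\textbf{(A1)} A $D\omega$-psh function on the complement of a proper analytic subset of $X$ that is bounded from above extends to a $D\omega$-psh function on $X$ \cite[Chapter I]{Dem}.

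\medskip\noindent\textbf{(A2)} Let $S$ be positive and closed, of bidimension $(l,l)$. Let $R_1,\dots,R_l$ be positive closed $(1,1)$-currents with locally bounded potentials. Then $S\wedge R_1\wedge\dots\wedge R_l$ is a positive measure, defined locally, which is symmetric and multilinear in the $R_i$ \cite[Chapter III]{Dem}. In particular, $R\le R'$ implies $S\wedge R^l\le S\wedge R'^l$. On a compact K\"ahler manifold, the total mass depends only on the cohomology classes.

\medskip\noindent\textbf{(A3)} If $p$ and $q$ are locally bounded plurisubharmonic functions, then the measures $(dd^c\max(p,q))^l\wedge S$ and $(dd^cp)^l\wedge S$ coincide on $\{p>q\}$. This is due to Bedford and Taylor \cite{BT}; for a general current $S$, see \cite{Vu}.

\medskip\noindent\textbf{(A4)} There is $c>0$, independent of $n$, with the following property. Let $Y\subset(\Pp^k)^n$ be an analytic set of pure dimension $k$, let $y\in Y$, and let $r$ be small. Then the part of $Y$ at distance less than $r$ from $y$ in every factor has mass at least $c\,r^{2k}$ for $(\sum_t\omega_t)^k$, where $\omega_t$ is the Fubini--Study form of the factor $t$. This is Lelong's inequality, as used in \cite{Gr}. We apply it to the closure of the graph of $(\mathrm{id},f,\dots,f^{n-1})$, in which the part over $\Cc^k$ has full mass.

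\medskip\noindent\textbf{(A5)} Let $\sigma$ be a continuous map of a compact metric space. Let $Q_n$ be probability measures such that $\frac1n\sum_{i<n}\sigma^i_*Q_n\to P$ along a subsequence. If $\Pcal$ is a finite partition with $P$-null boundaries, then along that subsequence
$$\limsup\frac1nH_{Q_n}\Big(\bigvee_{i<n}\sigma^{-i}\Pcal\Big)\le h_P(\sigma,\Pcal).$$
This is Misiurewicz's argument; see the proof of \cite[Theorem 8.6]{Wa}.

\medskip\noindent\textbf{(A6)} The sequence $(\log d_l)$ is concave, so $d_l\le d_1^l$. Every finite invariant measure $m$ that does not charge $I$ satisfies $h(m)\le\|m\|\log d_*$ \cite{DS,Gu}. The function $h$ is additive on finite invariant measures \cite{Wa}.

\end{document}
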